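\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{The boundary condition for the term structure equation\\ with general volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the term structure equation for nonnegative short rates, with no assumption on the way in which the volatility tends to zero at the origin. We show that the short rate is unique in law, and that the price of a bond or an option is the only bounded solution which satisfies the boundary condition of Ekstr\"om and Tysk outside a countable set of times. The times at which boundary regularity can fail are exactly the atoms of the absorption time of a dual diffusion. There are no such times in time-homogeneous models, or if the volatility is comparable to a positive power of the rate. On the other hand, they can include any given countable set, even if the squared volatility is of class $C^{1,\theta}$ for every $\theta<1$.
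\end{abstract}

\section{Introduction}

Prices in a short rate model can be computed either as expected values or from a parabolic equation. If the rate is nonnegative, the equation degenerates at the origin and may have several bounded solutions, see \cite{HLW}. A boundary condition is then needed to single out the price.

Let the rate be given under the pricing measure by
\begin{equation}\label{X}
dX_t=\beta(X_t,t)\,dt+\sigma(X_t,t)\,dW,
\end{equation}
where $\sigma(0,t)=0$ and $b(t):=\beta(0,t)\ge0$, and put $\alpha=\sigma^2/2$. The price
\begin{equation}\label{u}
u(x,t)=E_{x,t}\bigl[e^{-\int_t^TX_s\,ds}g(X_T)\bigr]
\end{equation}
of a claim $g$ is associated with the term structure equation
\begin{equation}\label{tse}
u_t+\alpha u_{xx}+\beta u_x=xu,\qquad u(x,T)=g(x).
\end{equation}
Ekstr\"om and Tysk \cite{ET} identified the boundary condition as
\begin{equation}\label{bc}
u_t(0,t)+b(t)u_x(0,t)=0.
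\end{equation}
Their Theorem 2.3 states that $u$ is $C^1$ up to the boundary and is the unique bounded solution of \eqref{tse} and \eqref{bc}. Its main hypotheses are that $\alpha_x$ is H\"older continuous up to $x=0$, that $g\in C^1$, and that pathwise uniqueness holds for
\begin{equation}\label{Y}
dY_t=(\alpha_x+\beta)(Y_t,t)\,dt+\sigma(Y_t,t)\,dW
\end{equation}
(their Assumption 3.1). The first of these excludes, for instance, $\sigma=x^\gamma$ with $\gamma<1/2$.

When $\alpha$ vanishes linearly, Schauder theories at the boundary have been developed in \cite{EM,FP}. Rough coefficients have been treated for time-homogeneous diffusions by means of scale and speed, see \cite{EJT} and the recent papers \cite{ACU,Ruf}. Weak uniqueness for sticky Brownian motion and related equations is studied in \cite{Bass,EZ,EP}. For driftless models and convex payoffs, \cite{ETb} shows that $u_x(0,t)$ exists and gives an example in which it is discontinuous in $t$. Since $b=0$ there, \eqref{bc} is not affected. We know of no result on \eqref{bc} for time-dependent models with a general degeneracy.

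One would like the theorem of \cite{ET} to hold with no condition on the volatility at the origin and no condition on \eqref{Y}. We show that this is true as far as the characterization of the price is concerned, and that it is false for the $C^1$-regularity. We also determine exactly at which times the continuity of $u_x$ and the condition \eqref{bc} can fail. The answer is given in terms of the diffusion with drift $-\beta$ and volatility $\sigma$, run backwards in time. This process is familiar from Siegmund duality \cite{S} and from put--call duality, compare \cite{J}. We use it in a perturbation series that requires no derivative of $\sigma$.

We also find that the continuity of $u_t$ asserted in \cite{ET} requires an additional condition on the time dependence of $\alpha$. We supply such a condition, and it holds in all the models named in that paper.

Section \ref{s2} contains the assumptions and the results. The duality is established in Section \ref{s3}, and the main theorem is proved in Sections \ref{s4} and \ref{s5}. Sections \ref{s6} and \ref{s7} give conditions for full regularity, and Section \ref{s8} gives the counterexamples.

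\section{Assumptions and the main results}\label{s2}

The following is assumed throughout.

\begin{hypothesis}\label{hyp}
The functions $\beta$, $\beta_x$ and $\sigma$ are continuous on $[0,\infty)\times[0,T]$, with $b(t)\ge0$ and $\beta(x,t)\le C(1+x)$. The volatility vanishes precisely for $x=0$. On each compact subset of $(0,\infty)$, $\alpha$ is H\"older continuous in $x$, uniformly in $t$. The payoff $g$ is bounded and continuous, and it is Lipschitz continuous near $0$.
\end{hypothesis}

\begin{definition}
A \emph{solution} of the term structure equation is a function in $C([0,\infty)\times[0,T])\cap C^{2,1}((0,\infty)\times[0,T))$ which satisfies \eqref{tse}, and satisfies \eqref{bc} for all but countably many $t$. If $b(t)=0$, then \eqref{bc} is read as $u_t(0,t)=0$. A solution is \emph{classical} if it belongs to $C^1([0,\infty)\times[0,T))$.
\end{definition}

Classical solutions are the ones considered in \cite{ET}.

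For $z>0$ and $s\le T$, the \emph{dual process} $(Z_t)_{0\le t\le s}$ starts at $Z_s=z$ and runs backwards in time. More precisely, $\hat Z_\tau=Z_{s-\tau}$ solves
\[
d\hat Z_\tau=-\beta(\hat Z_\tau,s-\tau)\,d\tau+\sigma(\hat Z_\tau,s-\tau)\,dW
\]
and is absorbed when it reaches $0$ or explodes. The coefficients are continuous and nondegenerate in $(0,\infty)$, so this defines a strong Markov process with a unique law $P^{z,s}$, see \cite{SV}. Let $A(t_0)$ be the event that $Z$ is absorbed at $0$ exactly at time $t_0$. The set of \emph{exceptional times} is
\[
\N=\{t_0\in[0,T):P^{1,T}(A(t_0))>0\}.
\]
It does not depend on $g$. Since the events $A(t_0)$ are disjoint, it is at most countable.

\begin{theorem}\label{main}
Equation \eqref{X} has a nonnegative weak solution, which is unique in law. The price $u$ is the unique bounded solution of the term structure equation. If $g$ is $C^1$ near $0$, then the following also holds.
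\begin{enumerate}
\item[(a)] For each $t<T$ we have $u(\cdot,t)\in C^1[0,\infty)$. The function $u_x(0,\cdot)$ is bounded and left-continuous with right limits, and $u_x$ is jointly continuous at $(0,t_0)$ for every $t_0\in[0,T)\setminus\N$.
\item[(b)] We have $u(0,t)=g(0)+\int_t^Tb(s)u_x(0,s)\,ds$. Thus \eqref{bc} holds at $t<T$ whenever $t\notin\N$ or $b(t)=0$, and it holds at every $t>0$ if $u_t$ is read as a left derivative.
\item[(c)] Conversely, for each $t_0\in\N$ there are a maturity in $(t_0,T]$ and a smooth nonnegative payoff with compact support for which $u_x(0,t_0+)\ne u_x(0,t_0)$. If $b(t_0)>0$, then \eqref{bc} fails at $t_0$ for this claim.
\end{enumerate}
\end{theorem}

The next two results give conditions under which the price is a classical solution.

\begin{theorem}\label{none}
The time $t_0$ is not exceptional if one of the following holds in a neighborhood of $(0,t_0)$.
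\begin{enumerate}
\item[(i)] $\alpha$ and $\beta$ do not depend on $t$.
\item[(ii)] $C^{-1}x^p\le\alpha(x,t)\le Cx^p$ for some $p>0$.
\item[(iii)] $\alpha_x$ exists and is continuous, and for all small $\delta>0$ the solution of \eqref{Y} with $Y_{t_0}=0$, stopped at the level $\delta$ or at time $t_0+\delta$, is unique in law.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{classical}
Let $\N$ be empty and $g\in C^1[0,\delta]$. Then $u$ is a classical solution if one of the following holds on $[0,\delta]\times[0,T]$.
\begin{enumerate}
\item[(a)] $\alpha$ is Lipschitz in $x$, uniformly in $t$, and $\alpha(x,t)\le\Lambda\alpha(x,s)$ for all $s,t$ and some constant $\Lambda$.
\item[(b)] $\alpha(x,t)=\kappa(t)a(x)$ with $\kappa\in C^1$, the derivative $\beta_t$ exists and is continuous, and $g\in C^2(0,\delta]$ with $a(x)g''(x)\to0$ as $x\to0$.
\end{enumerate}
\end{theorem}

Finally, neither the exceptional set nor the extra conditions in Theorem \ref{classical} can be dispensed with.

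\begin{theorem}\label{counter}
\begin{enumerate}
\item[(a)] Let $D\subset[0,T)$ be countable. There is a model with $\beta\equiv1$ and $D\subset\N$ in which $\alpha$ and its gradient are bounded, and the gradient is H\"older continuous with every exponent $\theta<1$.
\item[(b)] There are a model and a payoff satisfying Hypothesis 2.1 and Assumption 3.1 of \cite{ET} for which $u_t$ is unbounded near a point $(0,t_0)$ with $t_0<T$.
\end{enumerate}
\end{theorem}

\begin{remark}
By the Yamada--Watanabe theorem, Assumption 3.1 of \cite{ET} implies (iii), and so does Lipschitz continuity of $\alpha_x$ in $x$. The range $\theta<1$ in Theorem \ref{counter}(a) is therefore optimal. That model satisfies Hypothesis 2.1 of \cite{ET}, so without Assumption 3.1 even \eqref{bc} can fail, on a dense set of times.

Theorem \ref{counter}(b) shows that Proposition 4.1 of \cite{ET} needs a further assumption. Its proof uses that $\alpha$ keeps its order of magnitude during a time of order $\alpha$. This does not follow from the continuity of $\alpha_x$ if $\alpha_x(0,t_0)=0$. The inequality in Theorem \ref{classical}(a) closes the gap.
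\end{remark}

\begin{example}
Consider
\[
dX_t=(m(t)-k(t)X_t)\,dt+\sigma(t)X_t^\gamma\,dW
\]
with continuous parameters, $m\ge0$ and $\sigma>0$. By (ii), $\N$ is empty for every $\gamma>0$. If $\gamma\ge1/2$, then $u$ is classical by Theorem \ref{classical}(a). If $\gamma<1/2$ and the parameters are $C^1$, then bond prices are classical by Theorem \ref{classical}(b). The latter conclusion also holds in every time-homogeneous model.

In all these cases the same is true for calls and puts on bonds. Indeed, the bond price is nonincreasing and $C^1$ in $x$, so near $0$ the payoff is an affine function of the bond price. In case (b) it inherits the condition $ag''\to0$ from \eqref{tse} and \eqref{bc}.
\end{example}

\begin{remark}
We do not know whether the condition on $g''$ in Theorem \ref{classical}(b) can be removed. It is used only for the continuity of $u_t$ from the interior.
\end{remark}

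We prove Theorem \ref{main} in steps, starting with a maximum principle. Given a discount rate $c(x,t)\ge0$ with $c(0,t)=0$, put $\A v=v_t+\alpha v_{xx}+\beta v_x-cv$ for $x>0$. For $x=0$, put $\A v=v_t+bv_x$, where the last term is omitted if $b(t)=0$.

\begin{lemma}\label{max}
Let $v$ be continuous on $[0,\rho]\times[t_1,t_2]$, and let $v\le K$ for $x=\rho$ and for $t=t_2$, where $K\ge0$. Suppose that for all $t\in[t_1,t_2)$ outside a countable set, $\A v(x,t)$ exists and is at least $-f(t)$ for all $x<\rho$, where $f\ge0$ is bounded and measurable. Then $v\le K+\int_{t_1}^{t_2}f$.
\end{lemma}

\begin{proof}
Let $m(t)=\max\{K,\max_xv(x,t)\}$, and take $t$ outside the countable set. If $m(t)=K$, the lower right Dini derivative $D_+m(t)$ is nonnegative. Otherwise the maximum is positive and is attained at some $x<\rho$. There $v_t\ge\A v$, also if $x=0$, since $b\ge0$. Hence $D_+m(t)\ge-f(t)$. A continuous function with $D_+m\ge-f$ off a countable set satisfies $m(t)\le m(t_2)+\int_t^{t_2}f$.
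\end{proof}

\begin{proof}[Proof of uniqueness]
Let $v$ be the difference of two bounded solutions, and let $c=x$. For large $M$, the function $\psi=(1+x)e^{M(T-t)}$ from \cite{ET} satisfies $\A\psi\le0$. Lemma \ref{max} with $\rho$ large gives $\pm v\le\eps\psi$ for every $\eps>0$.
\end{proof}

We use the following standard facts, see \cite{Br,Fr,Kn}. Consider a uniformly parabolic equation on a closed rectangle, with coefficients and right-hand side that are continuous, and H\"older continuous in $x$ uniformly in $t$. Then the first boundary value problem with continuous data has a solution which is $C^{2,1}$ inside. Moreover, away from the parabolic boundary, the first two $x$-derivatives of any solution are bounded in terms of its supremum and the H\"older norm of the right-hand side. We refer to these bounds as \emph{interior estimates}.

\begin{proof}[Proof that $u$ is continuous and satisfies \eqref{tse}]
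Extend $\sigma$ and $\beta$ to $x<0$ by their values at $x=0$. Weak solutions of \eqref{X} exist up to explosion, since the coefficients are continuous. They remain nonnegative, since they are nondecreasing while negative. It\^o's formula for $1+X$ gives $P(\sup X\ge n)\le C(1+x)/n$, so there is no explosion.

Uniqueness in law is proved in Section \ref{s3}. It implies that $X$ is strong Markov and, by tightness, that its law depends continuously on $(x,t)$, see \cite{SV}. Hence $u$ is continuous, and $e^{-\int_t^sX}u(X_s,s)$ is a martingale. On a rectangle in $\{x>0\}$, solve \eqref{tse} with $u$ as boundary data. By It\^o's formula and optional stopping, the solution equals $u$.
\end{proof}

\section{A duality for put prices}\label{s3}

Given $R>0$, let $0\le\eta\le1$ be smooth with $\eta=1$ on $[0,R]$ and $\eta=0$ on $[2R,\infty)$. The \emph{truncated model} is obtained by replacing $\alpha$ with $\eta\alpha+1-\eta$, $\beta$ with $\eta\beta$, and the discount rate $x$ with $c(x)=x\eta(x)$. We keep the notation $\alpha$, $\beta$, $X$, $Z$ for this model, and $L$ denotes a bound for $|\beta_x|$. For fixed $t_0$, write
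\[
h(z,s)=P^{z,s}(A(t_0)),\qquad s>t_0.
\]

\begin{lemma}\label{dual}
Let $t<s$.
\begin{enumerate}
\item[(a)] The law of $(Z_r)_{r\le t}$ under $P^{z,s}$ is continuous in $z>0$ in total variation, and $P^{z,s}(Z_t>x)$ is nondecreasing in $z$.
\item[(b)] The law of $Z_t$ has no atom in $(0,\infty)$.
\item[(c)] In the truncated model, $e^{-L\tau}\hat Z_\tau$ is a supermartingale, and $P^{z,s}(Z_t>0)\int_t^sb\le Cz$.
\item[(d)] We have $t_0\in\N$ if and only if $h$ is not identically zero. In that case $h(z_n,s_n)\to1$ along some sequence $(z_n,s_n)\to(0,t_0)$. Whether $t_0\in\N$ depends only on the coefficients near $(0,t_0)$.
\end{enumerate}
\end{lemma}

In particular, truncation does not change $\N$.

\begin{proof}
(a) Run two copies independently until they meet, and together afterwards. This preserves their order. While both lie in a compact subset of $(0,\infty)$, their difference has bounded drift and nondegenerate volatility. So they meet before time $t$ with probability tending to one as their initial distance tends to zero.

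(b) By localization and Girsanov's theorem we may assume that $\lambda\le\alpha\le\Lambda$ on $\mathbb R$ and $\beta=0$. With $\gamma=\lambda/(2\Lambda)$, the function $\Phi(y,r)=r^{-\gamma}e^{-y^2/(4\Lambda r)}$ satisfies $\Phi_r\ge\alpha\Phi_{yy}$. Thus $\Phi(Z_r-x,r-t+\eps)$ is a supermartingale as $r$ decreases. It follows that $\eps^{-\gamma}P^{z,s}(Z_t=x)\le(s-t)^{-\gamma}$ for all $\eps>0$.

(c) Since $\beta(z,t)\ge b(t)-Lz$, the drift of $e^{-L\tau}\hat Z_\tau$ is at most $-e^{-L\tau}b(s-\tau)1_{\{\hat Z_\tau>0\}}$. Both claims follow.

(d) If $h$ is positive somewhere, then by the Markov property and (a) it is positive on $I\times\{s\}$ for an open interval $I$ and some $s<T$. The support theorem gives $P^{1,T}(Z_s\in I)>0$, so $t_0\in\N$. By L\'evy's zero--one law, $h(Z_s,s)\to1$ almost surely on $A(t_0)$ as $s\downarrow t_0$, which gives the sequence. Finally, on $A(t_0)$ the graph of $Z$ stays in any given neighborhood of $(0,t_0)$ between some rational time and $t_0$. By the Markov property, $t_0\in\N$ if and only if, from some starting point, $A(t_0)$ occurs with positive probability without an exit from that neighborhood.
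\end{proof}

In the rest of this section the model is truncated. For $\varphi\in C^1[0,\infty)$ with compact support, $t\le s$ and $x\ge0$, let
\begin{equation}\label{S}
S_{t,s}\varphi(x)=-\int_0^\infty\varphi'(z)P^{z,s}(Z_t>x)\,dz .
\end{equation}
By Lemma \ref{dual}(a), this is the integral of $\varphi$ with respect to a measure of mass at most one on $[0,\infty)$, with distribution function $z\mapsto P^{z,s}(Z_t>x)$, $z>0$. So $S_{t,s}$ extends to continuous $\varphi$ with compact support, and $|S_{t,s}\varphi|\le\|\varphi\|_\infty$. By Lemma \ref{dual}(b), $S_{t,s}\varphi$ is continuous on $[0,\infty)$.

Fix $\rho\ge3R$. Let $\C$ be the space of $f\in C^1[0,\infty)$ that vanish on $[\rho,\infty)$, with the norm $\|f'\|_\infty$. Let $C^1_b$ be the space of bounded functions on $[0,\infty)$ with a bounded continuous derivative. For $f\in\C\cap C^2$, put
\[
V_{t,s}f(x)=\int_0^\infty f''(z)E^{z,s}[(Z_t-x)^+]\,dz.
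\]
Then $(V_{t,s}f)'=S_{t,s}f'$. The expectation is nondecreasing in $z$ and at most $Cz$, so integration by parts gives $|V_{t,s}f|\le C\|f'\|_\infty$. Thus $V_{t,s}$ extends to an operator $\C\to C_b^1$. We also define $B_r:C_b^1\to\C$ by
\[
B_rf(x)=-\int_x^\infty\beta_x(y,r)f'(y)\,dy-c(x)f(x).
\]
Both families of operators are uniformly bounded.

\begin{proposition}\label{series}
Let $X$ be any weak solution with $X_t=x\ge0$, and let $f\in\C$. Then $E[e^{-\int_t^sc(X)}f(X_s)]=U_{t,s}f(x)$, where
\[
U_{t,s}=V_{t,s}+\sum_{n\ge1}\int_{t<r_1<\dots<r_n<s}V_{t,r_1}B_{r_1}V_{r_1,r_2}\cdots B_{r_n}V_{r_n,s}\,dr_1\cdots dr_n .
\]
The operators $U_{t,s}:\C\to C^1_b$ are uniformly bounded, and
\begin{equation}\label{volterra}
U_{t,s}=V_{t,s}+\int_t^sV_{t,r}B_rU_{r,s}\,dr.
\end{equation}
The same holds with $c$ replaced by $0$.
\end{proposition}

\begin{proof}
Let $\mu_s(d\xi)=E[e^{-\int_t^sc(X)};X_s\in d\xi]$, and consider the put price
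\[
\Pi(y,s)=\int(y-\xi)^+\mu_s(d\xi).
\]
It is continuous, $0\le\Pi\le y$, $\Pi_y=\mu_s([0,y))$ and $\Pi_{yy}=\mu_s$. Apply It\^o's formula to $\xi\mapsto\int\varphi(y)(y-\xi)^+dy$ with $\varphi\in C_c^\infty(0,\infty)$. This gives Dupire's equation \cite{Du} in the form
\begin{equation}\label{dupire}
\Pi_s=\alpha\Pi_{yy}-\beta\Pi_y+G
\end{equation}
in the sense of distributions on $\{y>0\}$, where
\[
G(y,s)=\int\bigl[(\beta(y,s)-\beta(\xi,s))1_{\{\xi<y\}}-c(\xi)(y-\xi)^+\bigr]\mu_s(d\xi).
\]

For a one-dimensional It\^o process $\xi$ with bounded drift and bounded volatility $\sigma_s$, Krylov's estimate states that $E\int|\sigma_s||\varphi(\xi_s,s)|\,ds\le C\|\varphi\|_{L^2}$, see \cite[Chapter 2]{Kr}. Applied to $X$, it shows that $\Pi_{yy}$ is locally square integrable on $(0,\infty)\times[t,T]$. By \eqref{dupire}, so is $\Pi_s$. It\^o's formula is valid for such functions of a nondegenerate diffusion \cite[Section 2.10]{Kr}.

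We apply it to $\Pi(Z_r,r)$ until $Z$ leaves $(1/n,n)$, and let $n\to\infty$. Since $\Pi(y,t)=(y-x)^+$ and $|\Pi|+|G|\le Cy$, we obtain
\begin{equation}\label{putcall}
\Pi(z,s)=E^{z,s}\Bigl[(Z_t-x)^++\int_t^sG(Z_r,r)\,dr\Bigr].
\end{equation}

Now let $f\in\C\cap C^2$, so that $f(\xi)=\int f''(z)(z-\xi)^+dz$. Multiply \eqref{putcall} by $f''(z)$ and integrate, using
\[
(\beta(y,r)-\beta(\xi,r))1_{\{\xi<y\}}=\int_\xi^\infty\beta_x(y',r)1_{\{y>y'\}}\,dy'.
\]
By Fubini's theorem,
\[
\int f\,d\mu_s=V_{t,s}f(x)+\int_t^s\Bigl(\int B_rV_{r,s}f\,d\mu_r\Bigr)dr .
\]
This extends to all $f\in\C$ by density. Since $B_rV_{r,s}f\in\C$, the identity can be iterated. The $n$th term of the series and the $n$th remainder are at most $C^{n+1}\|f'\|_\infty/n!$, the former in the norm of $C_b^1$. This proves the formula and the bound. Separating the first factor in each term gives \eqref{volterra}.
\end{proof}

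\begin{proof}[Proof of uniqueness in law]
With $c=0$ and $\rho$ arbitrary, Proposition \ref{series} determines the one-dimensional distributions of $X$ in the truncated model, for every starting point $x\ge0$. From $x<0$ the process is deterministic until it reaches $0$. The martingale problem is therefore well posed \cite[Theorem 6.2.3]{SV}. By localization \cite[Section 10.1]{SV}, the law of a solution of the original equation is determined until it reaches $R$. Since $R$ is arbitrary and there is no explosion, the law is unique.
\end{proof}

\section{Continuity of the first spatial derivative}\label{s4}

In this section $g$ is $C^1$ near $0$. A smooth cutoff splits $g$ into a compactly supported $C^1$ function and a function that vanishes near $0$. By linearity we may therefore assume that, for some $R>0$,
\begin{equation}\label{g}
g\in C^1[0,R]\quad\text{and}\quad g=0\text{ on }[R/2,R].
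\end{equation}
Put $g_0=g1_{[0,R/2]}\in\C$. Below, $u$ is the price in the original model, while the operators and the dual process refer to the model truncated at $R$.

\begin{proposition}\label{rep}
There is a function $H$, equal to $u$ for $x\le R/2$, with $H(\cdot,t)\in\C$ and
\begin{equation}\label{Hx}
H_x(x,t)=S_{t,T}g_0'(x)+\int_t^TS_{t,s}\varphi_s(x)\,ds .
\end{equation}
Here the $\varphi_s$ are continuous, supported in $[0,\rho]$ and jointly measurable, and $\|\varphi_s\|_\infty\le C(\|g\|_\infty+\|g_0'\|_\infty)$. The same constant works for all shorter maturities.
\end{proposition}

\begin{proof}
In the strip $R/2<x<R$, extend $u$ by zero for $t>T$, and extend the coefficients by their values at $T$. The extension is continuous and retains the martingale property, so it solves the equation across $t=T$. By interior estimates, $u_t$, $u_x$ and $u_{xx}$ are continuous and bounded by $C\|g\|_\infty$ on compact subsets of $(R/2,R)\times[0,T]$.

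We cut off $u_{xx}$ rather than $u$, so that $\alpha$ need not be differentiated. Let $\omega$ be a smooth probability density supported in $(R/2,R)$, and put $\zeta(x)=\int_x^\infty\omega$. Define
\[
H^0=\zeta u+Ku,\qquad Ku(x,t)=\int_0^x[2\omega(y)-(x-y)\omega'(y)]u(y,t)\,dy .
\]
Then $H^0=u$ for $x\le R/2$, and $H^0_{xx}=\zeta u_{xx}$. Hence, in the truncated model,
\[
\A H^0=\zeta(xu-\beta u_x)+Ku_t+\beta H^0_x-cH^0\qquad(x>0).
\]
This vanishes for $x\le R/2$ and is $C^1$ in $x$. Let $H$ be the product of $H^0$ and a smooth function of $x$ which is $1$ on $[0,2R]$ and $0$ on $[3R,\infty)$. For $x\ge2R$, the function $H^0$ is affine in $x$ and the coefficients are constant. So $F:=\A H$, with $F(0,t):=0$, satisfies $F(\cdot,t)\in\C$ with norm at most $C\|g\|_\infty$. Also $H(\cdot,T)=g_0$.

Let $D_s=e^{-\int_t^sc(X)}$ in the truncated model. The process
\[
D_sH(X_s,s)-\int_t^sD_rF(X_r,r)\,dr
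\]
is a martingale. Indeed, until $X$ reaches $R/2$ this is the martingale property of $u$. From then until $X$ returns to $R/4$ it follows from It\^o's formula, and so on. By Proposition \ref{series},
\begin{equation}\label{H}
H(\cdot,t)=U_{t,T}g_0-\int_t^TU_{t,s}F(\cdot,s)\,ds .
\end{equation}
Thus $H(\cdot,t)\in\C$, with norm at most $C(\|g\|_\infty+\|g_0'\|_\infty)$. Inserting \eqref{volterra} into \eqref{H} gives
\[
H(\cdot,t)=V_{t,T}g_0+\int_t^TV_{t,s}[B_sH(\cdot,s)-F(\cdot,s)]\,ds.
\]
Differentiation yields \eqref{Hx} with $\varphi_s=(B_sH(\cdot,s)-F(\cdot,s))'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Proposition \ref{rep} shows that $u(\cdot,t)$ is $C^1$ up to $x=0$, with a uniformly bounded derivative near $0$.

Let $t_0<s$ and $(x,t)\to(0,t_0)$. Outside $A(t_0)$, the indicator of $\{Z_t>x\}$ tends to that of $\{Z_{t_0}>0\}$. On $A(t_0)$, it equals $0$ if $t\le t_0$, and it equals $1$ if $x=0$ and $t>t_0$. By \eqref{S},
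\[
S_{t,s}\varphi(x)\to S_{t_0,s}\varphi(0)
\]
provided that $t\le t_0$ or $t_0\notin\N$. For $t\le t_0$ this is also true if $s=t_0$. Moreover,
\begin{equation}\label{jump}
\lim_{t\downarrow t_0}S_{t,s}\varphi(0)-S_{t_0,s}\varphi(0)=-\int_0^\infty\varphi'(z)h(z,s)\,dz.
\end{equation}
Since the operators are contractions, the convergence and the existence of the right limit extend to continuous $\varphi$ with compact support. The claims now follow from \eqref{Hx} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Take $(z_n,s_n)$ from Lemma \ref{dual}(d) in the truncated model. Fix a smooth probability density $\omega$ supported in $(R/4,R/2)$. Then $\int\omega(z)h(z,s_n)\,dz\to0$, since the coefficients are bounded. By Lemma \ref{dual}(a), for large $n$ there are smooth probability densities $\omega_n$ supported in $(0,R/4)$ with $\int\omega_n(z)h(z,s_n)\,dz\to1$.

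Let $g_n$ be the compactly supported function with $g_n''=\omega-\omega_n$. Then $-1\le g_n'\le0$, $0\le g_n\le R$, and \eqref{g} holds. Consider the payoff $g_n$ with maturity $s_n$. By \eqref{Hx} and \eqref{jump},
\[
u_x(0,t_0+)-u_x(0,t_0)=\int(\omega_n-\omega)(z)h(z,s_n)\,dz+O(s_n-t_0),
\]
which tends to $1$. The last assertion of (c) follows from (b), which we prove next.
\end{proof}

\section{The time derivative at the boundary}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}(b)]
As in \cite[Section 5]{ET}, we compute the left derivative by starting the process at the boundary. Assume \eqref{g} and fix $t\in(0,T]$. In the truncated model, let $X_{t-\eps}=0$. The coefficients are bounded and continuous, and $c(0)=0$. Therefore
\[
EX_t=\eps b(t)+o(\eps),\qquad EX_t^4=O(\eps^2),\qquad E\int_{t-\eps}^t\bigl(c(X_s)+|F(X_s,s)|\bigr)ds=o(\eps).
\]
For each $\gamma>0$ there is a constant $C_\gamma$ such that
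\[
|H(x,t)-u(0,t)-xu_x(0,t)|\le\gamma x+C_\gamma x^4,\qquad x\ge0 .
\]
The martingale in the proof of Proposition \ref{rep} now gives
\[
u(0,t-\eps)=E[H(X_t,t)]+o(\eps)=u(0,t)+\eps b(t)u_x(0,t)+o(\eps).
\]
So the continuous function $u(0,\cdot)$ has the bounded left derivative $-bu_x(0,\cdot)$ everywhere. It is therefore Lipschitz, and it is the integral of this derivative. By (a), its right derivative is $-b(t)u_x(0,t+)$.
\end{proof}

This proves Theorem \ref{main} when $g$ is $C^1$ near $0$. The general case is reduced to that one by the following smoothing property.

\begin{proposition}\label{lip}
Let $g$ be as in Hypothesis \ref{hyp}. If $t<T$ and $b(t)>0$, then $u(\cdot,t)\in C^1[0,\infty)$.
\end{proposition}

\begin{proof}
Let $K$ be a Lipschitz constant for $g$ near $0$, and put $e_\eps=(g-g(\eps))1_{[0,\eps]}$. Then $g-e_\eps$ is constant near $0$, so its price at time $t$ is $C^1$. Fix $R$. It suffices to show that the Lipschitz constant on $[0,R/2]$ of the price of $e_\eps$ at time $t$ tends to $0$ with $\eps$. By mollification, it is enough to prove this uniformly over payoffs $e\in C^1$ supported in $[0,2\eps]$ with $|e'|\le K$.

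The price of such a payoff is $O(\eps)$. So the functions $\varphi_s$ in \eqref{Hx} are uniformly bounded and, by interior estimates, tend to $0$ locally uniformly on $(0,\infty)$ for each $s<T$. For $s>t$ and $\gamma>0$, Lemma \ref{dual}(c) gives
\[
|S_{t,s}\varphi|\le\sup_{z\ge\gamma}|\varphi(z)|+C\gamma\|\varphi\|_\infty\Big/\int_t^sb,
\]
and $\int_t^sb>0$. By dominated convergence, both terms in \eqref{Hx} tend to $0$ uniformly in $x$.
\end{proof}

To finish the proof of Theorem \ref{main}, let $T^*=\sup\{t:b(t)>0\}$, with $T^*=0$ if $b\equiv0$. For $t<T^*$, choose $t'\in(t,T)$ with $b(t')>0$. Part (b), applied to the payoff $u(\cdot,t')$ with maturity $t'$, gives \eqref{bc} at $t$ unless $t\in\N$. For $t\ge T^*$, uniqueness in law shows that the process started at $0$ stays there. Thus $u(0,t)=g(0)$, and \eqref{bc} holds for $t>T^*$. Hence $u$ is a solution.

\section{Models without exceptional times}\label{s6}

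We now prove Theorem \ref{none}. By Lemma \ref{dual}(d), we may work in a truncated model with $R$ small and consider only times close to $t_0$.

\begin{proof}[Proof in case (i)]
Suppose that $t_0\in\N$. From some starting point, $Z$ is then absorbed at $t_0$ with positive probability without leaving a small neighborhood of $(0,t_0)$. By translation in time, all slightly larger times are exceptional too. This is impossible, since $\N$ is countable.
\end{proof}

\begin{proof}[Proof in case (ii)]
Here $\alpha$ is comparable to $a(z)=\min(z,1)^p$. By Lemma \ref{dual}(d), it suffices to bound $h(z,s)$ away from $1$, uniformly for $z>0$ and small $r=s-t_0$. We may assume that $h(z,s)\ge3/4$. All constants below are independent of $z$ and $r$.

Let $\psi$ solve $\psi'=\beta(\psi,t)$ with $\psi(t_0)=0$. Then $\psi\ge0$, and $\psi(t')\le C\psi(t)$ for $t'\le t$. Follow $Z$ from time $s$ until it is absorbed or time $t_0$ is reached, and stop $Z-\psi$ at that moment. The drift of $Z-\psi$ is a bounded multiple of $Z-\psi$. Multiplying by an integrating factor, bounded above and below, we obtain a martingale $M$. Denote its initial value by $M_0$, its final value by $\bar M$, the supremum of $|M|$ by $M^*$, and its total quadratic variation by $Q$. Then
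\[
A(t_0)\subset\{\bar M=0\},
\]
and $Q$ is comparable to $\int_{t_0}^sa(Z_t)\,dt$. Also $|Z_t-\psi(t)|\le CM^*$ on all of $[t_0,s]$; after absorption this follows from the bound on $\psi$. With $I=\int_{t_0}^sa(\psi(t))\,dt$, we get
\[
Q\le C(I+ra(M^*)),\qquad I\le C(Q+ra(M^*)).
\]

Put $\ell=r^{1/(2-p)}$ if $p<2$, and $\ell=0$ if $p\ge2$. For each $\eps>0$ and small $r$, we have $ra(y)\le\eps y^2+C_\eps\ell^2$ for all $y\ge0$. Let $m=E\bar M^2=M_0^2+EQ>0$. The Burkholder--Davis--Gundy inequality with $\eps$ small, and Doob's inequality, give
\begin{equation}\label{mom}
E(M^*)^4\le C(M_0^4+I^2+\ell^4),\qquad I\le C(m+\ell^2).
\end{equation}

We claim that $\ell^2\le Cm$. Only $p<2$ needs an argument. Let
\[
f(y)=\int_0^y\int_\xi^\ell v^{-p}\,dv\,d\xi=rf_1(y/\ell),\qquad 0\le y\le\ell,
\]
where $f_1$ does not depend on $r$ and $f_1(0+)=0$. Since $f$ is concave and increasing and $\beta\ge-Ly$, we have $\alpha f''-\beta f'\le-1/C+Lf$ on $(0,\ell)$. So, started at $y$, the dual process stays in $(0,\ell)$ for a time $r/4$ with probability at most $Cf_1(y/\ell)$. By Lemma \ref{dual}(c), it reaches $\ell$ with probability at most $Cy/\ell$.

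Hence there is $\eps_0>0$ such that, from any $y\le\eps_0\ell$, it is absorbed within time $r/4$ with probability at least $3/4$. For $t\in[s-r/2,s]$, the Markov property gives
\[
\tfrac34\le h(z,s)\le P^{z,s}(Z_t>\eps_0\ell)+\tfrac14 .
\]
Therefore $EQ\ge ra(\eps_0\ell)/C\ge\ell^2/C'$, which proves the claim.

By \eqref{mom}, we now have $E\bar M^4\le Cm^2$. The Cauchy--Schwarz inequality yields $P^{z,s}(\bar M\ne0)\ge1/C$, so $h(z,s)\le1-1/C$.
\end{proof}

\begin{proof}[Proof in case (iii)]
We construct two solutions of \eqref{Y} whose distribution functions differ by $h$. Fix $t\ge t_0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\eps]$ and $\chi=1$ on $[2\eps,\infty)$. For $s\ge t$, put $k(z,s)=E^{z,s}\chi(Z_t)$.

By Lemma \ref{dual}(a) and the Markov property, $k$ is continuous. As for $u$, it follows that $k_s=\alpha k_{zz}-\beta k_z$ for $z>0$ and $s>t$. Moreover, $k\le Cz/\eps$, and $\nu_s=k_z(z,s)\,dz$ is a probability measure. For $\varphi\in C_c^\infty(\mathbb R)$ we have $\int\varphi\,d\nu_s=-\int_0^\infty\varphi'k\,dz$. Cut off $\varphi'$ on $[0,2/n]$, use the equation for $k$, and integrate by parts. Since $\alpha\le Cz$, the term containing the derivative of the cutoff is at most $Ck(2/n,s)$, which tends to $0$. Thus, in the integrated sense,
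\[
\frac d{ds}\int\varphi\,d\nu_s=\int\bigl(\alpha\varphi''+(\alpha_x+\beta)\varphi'\bigr)d\nu_s .
\]

This is the Fokker--Planck equation for \eqref{Y}. By the superposition principle \cite[Theorem 2.6]{Fi}, a weakly continuous family of probability measures solving such an equation with bounded coefficients is the family of marginals of a weak solution.

The coefficients are bounded and continuous, so these solutions are tight and their limits are again solutions. Letting $\eps\to0$, we obtain a solution starting from $(0,t)$ whose distribution function at time $s$ is $P^{z,s}(Z_t>0)$ for $z>0$. The choice $t=t_0$ gives a solution $Y^-$ from $(0,t_0)$, and the limit $t\downarrow t_0$ gives another one, $Y^+$. The distribution functions involved are continuous in $z>0$, and
\[
P(Y^+_s\le z)-P(Y^-_s\le z)=h(z,s).
\]
By assumption, $Y^+$ and $Y^-$ have the same law until they reach $R$. Hence $\sup_zh(z,s)$ is at most the probability of reaching $R$ before time $s$. This tends to $0$ as $s\downarrow t_0$, so $t_0\notin\N$ by Lemma \ref{dual}(d).
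\end{proof}

\section{An estimate of the second spatial derivative}\label{s7}

In Theorem \ref{classical}, $u_x$ is continuous and \eqref{bc} holds at every $t<T$, by Theorem \ref{main}. It remains to show that $u_t$ is continuous at the boundary or, equivalently, that $\alpha u_{xx}$ tends to $0$ there.

\begin{proof}[Proof of Theorem \ref{classical}(a)]
We adapt the scaling argument of \cite[Section 4]{ET}. Let $L$ be a Lipschitz constant for $\alpha$. Let $(x_n,t_n)\to(0,t_0)$ with $x_n>0$ and $t_0<T$. Put
\[
\ell_n=\frac{\alpha(x_n,t_n)}{2L\Lambda}\le\frac{x_n}2,\qquad w_0=u_x(0,t_0).
\]
For $|y|\le1$ and $0\le s\le1$, let $x=x_n+\ell_ny$ and $t=t_n+\ell_ns$, and define
\[
v(y,s)=\frac{u(x,t)-u(x_n,t_n)}{\ell_n}-w_0(y-b(t_0)s),\qquad\tilde\alpha(y,s)=\frac{\alpha(x,t)}{\ell_n}.
\]
Then $L\le\tilde\alpha\le4L\Lambda^2$, the function $\tilde\alpha$ is $L$-Lipschitz in $y$, and
\[
v_s+\tilde\alpha v_{yy}+\beta v_y=e:=xu+w_0(b(t_0)-\beta).
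\]
As $n\to\infty$, both $e$ and $e_y$ tend to $0$ uniformly. So does $v_y=u_x-w_0$. For a smooth probability density $\omega$ supported in $(-1,1)$,
\[
\frac d{ds}\int\omega v\,dy=\int\bigl((\omega\tilde\alpha)_yv_y+\omega(e-\beta v_y)\bigr)dy\to0
\]
uniformly in $s$. Since $v(0,0)=0$, it follows that $v\to0$ uniformly. Interior estimates now give $(\alpha u_{xx})(x_n,t_n)=(\tilde\alpha v_{yy})(0,0)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(b)]
We may assume \eqref{g} with $R\le\delta$. After the change of time $t\mapsto\int_0^t\kappa$, we may also assume that $\kappa=1$. The discount rate then becomes a function $c(x,t)$ with $c_t$ continuous.

Let a superscript $\eps$ denote evaluation at $(x,t-\eps)$, and put $q_\eps=(u-u^\eps)/\eps$ on $[0,3R/4]\times[\eps,T]$. Then, also for $x=0$,
\[
\A q_\eps=-\frac{\beta-\beta^\eps}{\eps}\,u_x^\eps+\frac{c-c^\eps}{\eps}\,u^\eps .
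\]
The right-hand side is bounded. For each $t<T$ it converges as $\eps\to0$, uniformly in $x$, by Theorem \ref{main}(a). On $x=3R/4$, the quotients $q_\eps$ converge uniformly, since $u$ solves the equation across $t=T$ there.

Next, Dynkin's formula applies to $g$ until $X$ reaches $R$, with $ag''$ defined as $0$ at the origin. To see this, multiply $g''$ by a monotone cutoff near $0$ and integrate twice from $R$. The resulting $C^2$ functions $g_n$ converge to $g$ in $C^1[0,R]$, and $ag_n''\to ag''$ uniformly. From $x\le3R/4$, the level $R$ is reached within time $\eps$ with probability $O(\eps^2)$. Therefore $q_\eps(\cdot,T)\to-(ag''+\beta g'-cg)$ uniformly.

Lemma \ref{max}, applied to $\pm(q_\eps-q_{\eps'})$, now shows that $q_\eps$ converges uniformly on $[0,3R/4]\times[t_1,T]$ for each $t_1>0$. Thus the left time derivative of $u$ is continuous for $t>0$, and hence so is $u_t$. The same argument with forward quotients on $[0,T/2]$ gives continuity at $t=0$.
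\end{proof}

\section{Models in which the price is not a classical solution}\label{s8}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
We choose the volatility so that it focuses the dual process onto a line which ends at the boundary.

Let $D=\{t_1,t_2,\dots\}$ and $w=w(r)=e^{-1/r}$. Note that $2w<r$. Let $\Theta\ge0$ be smooth and supported in $(-2,2)$, with $\Theta(y)=y^2$ for $|y|\le1$. Let $\chi\ge0$ be smooth, with $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. Define
\[
\alpha_j(x,t)=\chi(r/\eps_j)\,\frac{2w^2}{r^2}\,\Theta\Bigl(\frac{x-r}{w}\Bigr),\qquad r=t-t_j>0,
\]
and $\alpha_j=0$ for $t\le t_j$. The support of $\alpha_j$ meets $\{x=0\}$ only at $(0,t_j)$, and it shrinks to this point as $\eps_j\to0$. We can therefore choose $\eps_j\le1/j$ inductively so that the supports are disjoint. Put
\[
\beta=1,\qquad\alpha=e^{-10/x}+\sum_j\alpha_j .
\]
The first derivatives of $\alpha_j$ are $O(r^{-2}w)$ and the second derivatives are $O(r^{-2})$, uniformly in $j$. By interpolation, the $C^{1,\theta}$-norm of $\alpha_j$ is at most $C_\theta\sup_{r\le\eps_j}r^{-3}w^{1-\theta}$. This is summable in $j$ for every $\theta<1$, so $\alpha$ has the stated regularity.

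Fix $j$, and start $Z$ at $(r_0,t_j+r_0)$ with $r_0\le\eps_j/2$ small. As $r$ decreases, $Z_{t_j+r}-r$ is a martingale until absorption. While $y=(Z_{t_j+r}-r)/w$ lies in $[-1,1]$, the pair $(y,r)$ has the generator
\[
\mathcal L=-\partial_r+r^{-2}(y\partial_y+2y^2\partial_{yy})+w^{-2}e^{-10/Z}\partial_{yy},
\]
and $e^{-10/Z}\le w^4$ since $Z\le2r$. The function $\Phi=(y^2+w^2)^{1/4}$ satisfies $\Phi_r\ge0$, $\Phi_{yy}\le\frac12w^{-3/2}$ and
\[
y\Phi_y+2y^2\Phi_{yy}=\tfrac32w^2y^2(y^2+w^2)^{-7/4}\le\tfrac32w^{1/2}.
\]
Hence $\mathcal L\Phi\le2r^{-2}w^{1/2}$. Since $\Phi\ge1$ for $|y|=1$, the probability that $|y|$ reaches $1$ at some $r>0$ is at most
\[
w(r_0)^{1/2}+\int_0^{r_0}2r^{-2}w^{1/2}\,dr=5w(r_0)^{1/2}<1 .
\]
On the complementary event, $r/2<Z_{t_j+r}<2r$ for all $r\in(0,r_0]$, so $A(t_j)$ occurs. By Lemma \ref{dual}(d), $t_j\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
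Fix $t_0\in(0,T)$, and let
\[
\beta=0,\qquad\alpha(x,t)=e^{-1/x}+\frac{x^3}{1+x^3}\sqrt{(t_0-t)^+}.
\]
Here $\alpha$, $\alpha_x$ and $\alpha_{xx}$ are bounded, and $\alpha_x$ is H\"older continuous. So the conditions of \cite{ET} on the model hold, including pathwise uniqueness for \eqref{Y}. For large $n$, put
\[
x_n=4^{-n},\qquad e_n=e^{-1/(2x_n)},\qquad d_n=e_n^{2/5},\qquad t_n=t_0-e_n^{2/3}.
\]
Let $\Gamma\ge0$ be smooth and supported in $[-1,1]$, with $\Gamma(0)=1$. The payoff
\[
g(x)=\sum_{n\ge n_0}\frac{d_n}n\,\Gamma\Bigl(\frac{x-x_n}{d_n}\Bigr)
\]
is nonnegative, compactly supported and $C^1$ on $[0,\infty)$.

Start $X$ at time $t_n$ from $x_n$ or $x_n\pm2d_n$, and stop it when it leaves $J_n=[x_n/2,2x_n]$. The stopped process is a martingale with quadratic variation at most $Ce_n$ on $[t_n,T]$. So $X$ leaves $J_n$ with probability $O(e_n/x_n^2)=o(d_n/n)$, and $(X_T-X_{t_n})/d_n\to0$ in probability. On $J_n$ only the $n$th term of $g$ is present, and the discount factor is $1-O(x_n)$. Consequently,
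\[
u(x_n,t_n)=(1+o(1))\,d_n/n,\qquad u(x_n\pm2d_n,t_n)=o(d_n/n).
\]
By the mean value theorem for second differences, there is a point $\xi_n\in J_n$ with
\[
u_{xx}(\xi_n,t_n)=-\frac{1+o(1)}{2nd_n}.
\]
Since $\alpha(\xi_n,t_n)\ge x_n^3e_n^{1/3}/C$, equation \eqref{tse} gives
\[
u_t(\xi_n,t_n)\ge\frac{x_n^3e_n^{-1/15}}{Cn}\to\infty,
\]
while $(\xi_n,t_n)\to(0,t_0)$.
\end{proof}

\end{document}
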